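\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\Zr}{Z_{\mathrm{reg}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{\bf The optimal modulus of continuity in complex Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given any modulus of continuity for a psh function $\psi$, we determine, up to a constant factor, the best modulus of continuity of the functions $u$ with $du\wedge\dc u\le\ddc\psi$, and we characterize the moduli which force $u$ to be locally bounded. The estimate holds without loss on singular analytic sets, uniformly in terms of their volume. As an application, we lower the threshold $p>2n$ in the diameter bound of Guedj-Guenancia-Zeriahi to the optimal one, $p>2n-1$, on every compact Hermitian manifold.
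\end{abstract}

\noindent\textbf{\textit{Keywords:}} complex Sobolev space, modulus of continuity, analytic set, diameter, Monge-Amp\`ere equation.

\medskip
\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 32U15, 32Q15, 32W20.

\section{Introduction}

Put $\dc:=\frac{i}{2\pi}(\bar\partial-\partial)$ and $\beta:=\frac12\ddc|z|^2$, and fix a bounded open set $U\subset\C^N$. The complex Sobolev space $W^*(U)$ of Dinh and Sibony \cite{DS,Vigny} consists of the real functions $u\in W^{1,2}(U)$ for which $du\wedge\dc u$ is dominated by a closed positive $(1,1)$-current of finite mass. Vu \cite[Theorem 1.1]{Vu} showed that $u$ inherits regularity from a potential $\psi$ of this current. If $\psi$ has modulus of continuity $(\log|\log r|)^{-1-\gamma}$, resp.\ $r^\gamma$, then $u$ locally has modulus $(\log|\log r|)^{-\gamma'/2}$, resp.\ $r^{\gamma'/2}$, for every $\gamma'\in(0,\gamma)$. We find the optimal estimate for an arbitrary modulus, and we allow the underlying space to be singular.

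Let $Z$ be a closed analytic subset of $U$ of pure dimension $n\ge1$; the setting of \cite{Vu} is $Z=U$. For $E\subset Z$ write $\vol(E):=\int_{E\cap\Zr}\beta^n$. For $x,y\in\Zr$, let $\rho_Z(x,y)$ be the infimum of the Euclidean diameters of the paths joining $x$ to $y$ in $\Zr$. It lies between $|x-y|$ and the length distance of $\Zr$. If $Z=U$, it equals $|x-y|$ as soon as the segment $[x,y]$ lies in $U$.

By a \emph{modulus} we mean a continuous nondecreasing concave function $m:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We denote by $\mathcal A_m(Z)$ the set of real functions $u\in W^{1,2}_{loc}(\Zr)$ for which some psh function $\psi$ on $\Zr$ satisfies
$$du\wedge\dc u\le\ddc\psi,\qquad |\psi(x)-\psi(y)|\le m(\rho_Z(x,y))\quad\text{whenever }\rho_Z(x,y)<\infty.$$
The second requirement holds in particular if $|\psi(x)-\psi(y)|\le m(|x-y|)$. The relevant condition on $m$ turns out to be
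\begin{equation}\label{eq-cond}
\int_0^{1/10}\frac{\sqrt{m(r)}}{r\,|\log r|\,\sqrt{\log|\log r|}}\,dr<\infty.
\end{equation}
Let $M$ be the greatest convex minorant of $s\mapsto m(e^{-s})$ on $[0,\infty)$. It decreases strictly to $0$, and for the usual moduli it equals $m(e^{-s})$ for large $s$ (Lemma \ref{le-M}). For small $\delta>0$ put $t:=|\log\delta|$, define $t^*\in[0,t)$ by $M(t^*)=2M(t)$, and set
\begin{equation}\label{eq-Omega}
\Omega_m(\delta):=\int_0^\infty M\big(t^*+(t-t^*)e^{s^2}\big)^{1/2}\,ds.
\end{equation}
This integral is finite exactly when \eqref{eq-cond} holds, and then it tends to $0$ with $\delta$. It has the shape of Fernique's integral for Gaussian processes \cite{Fernique}. Our main result is the following.

\begin{theorem}\label{th-main}
Assume \eqref{eq-cond}. Let $K\subset U$ be compact and let $\vol(Z)\le V<\infty$. Then every $u\in\mathcal A_m(Z)$ has a continuous representative on $\Zr$, and for $0<\delta\le\delta_0$,
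$$|u(x)-u(y)|\le C\,\Omega_m(\delta)\qquad\text{for all }x,y\in K\cap\Zr\text{ with }\rho_Z(x,y)\le\delta.$$
Moreover, for $a\in K$, the set $u(\Zr\cap B(a,2\delta))\subset\mathbb R$ has Lebesgue measure at most $C\,\Omega_m(\delta)$. Here $C$ depends only on $n$, $V$ and $\dist(K,\partial U)$, and $\delta_0>0$ depends only on $m$ and $\dist(K,\partial U)$.
\end{theorem}

Neither the hypothesis nor the estimate can be improved, for any $m$ and in any dimension.

\begin{theorem}\label{th-sharp}
Let $m$ be a modulus and let $\B$ be the unit ball of $\C^n$.

(i) If \eqref{eq-cond} holds, then for every small $\delta$ there is a smooth $u\in\mathcal A_m(\B)$ with $u=0$ on $\{|z|\ge\delta\}$ and $u(0)\ge c\,\Omega_m(\delta)$, where $c>0$ is an absolute constant.

(ii) If \eqref{eq-cond} fails, there is $u\in\mathcal A_m(\B)\cap W^*(\B)$, smooth outside $0$, which tends to $+\infty$ at $0$.

The potential $\psi$ can be chosen smooth on $\B$ in (i), and on $\B\setminus\{0\}$ in (ii).
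\end{theorem}

These functions $u$ are Lipschitz, with an absolute constant, for the K\"ahler metric $\beta+\ddc\psi$. So Theorem \ref{th-main} remains optimal if one only considers distance functions of K\"ahler metrics. The next statement makes it explicit. We write $\asymp$ for equality up to bounded positive factors.

\begin{corollary}\label{cor-table}
Let $\gamma>0$. If $m(r)$ is given for small $r$ by the left column below, then the optimal modulus of continuity for $\mathcal A_m$ is given by the right column:
$$\begin{array}{l|l}
m(r)&\Omega_m(\delta)\asymp\\ \hline
r^\gamma\quad(\gamma\le1)&\delta^{\gamma/2}\\
|\log r|^{-\gamma}&|\log\delta|^{-\gamma/2}\\
(\log|\log r|)^{-1-\gamma}&(\log|\log\delta|)^{-\gamma/2}\\
(\log|\log r|)^{-1}(\log\log|\log r|)^{-2-\gamma}&(\log\log|\log\delta|)^{-\gamma/2}
\end{array}$$
For $\gamma=0$ in the last two lines, $\mathcal A_m(\B)$ contains functions which are not locally bounded.
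\end{corollary}

The first and third lines are the endpoint cases of \cite[Theorem 1.1]{Vu}. The other earlier results that we know concern distance functions of K\"ahler metrics. On manifolds, the first line is due to Li \cite[Theorem 4.1]{Li}. His method gives the general bound $\int_0^\delta\sqrt{m(r)}\,dr/r$; see \cite{GPTW}, \cite[Proposition 1.4]{GGZ} and \cite[Section 7]{DoVu}. In the second line, that bound requires $\gamma>2$ and loses a factor $|\log\delta|$. The third line, with a loss in the exponent, goes back to Guedj-Guenancia-Zeriahi \cite{GGZ}.

On compact normal K\"ahler spaces, Guo-Song-Sturm \cite[Theorem 4]{GSS} recently proved that $\gamma$-H\"older potentials give distances which are H\"older, for the background length distance, with exponent $\gamma/(2D)$. Here $D$ is the largest degree in a system of local finite projections. Theorem \ref{th-main} yields the optimal exponent $\gamma/2$. It also removes the smoothness and submersion hypotheses from \cite[Corollary 1.2]{Vu}.

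\begin{corollary}\label{cor-family}
Let $\mathcal X$ be a reduced complex space with a Hermitian metric $\omega$, and let $K\subset\mathcal X$ be compact. Assume \eqref{eq-cond}, and let $\psi:\mathcal X\to\mathbb R$ satisfy $|\psi(x)-\psi(y)|\le A\,m(|x-y|)$ in finitely many local embeddings covering $K$. Let $Z\subset K$ be an irreducible compact analytic set of dimension $n\ge1$ with $\int_Z\omega^n\le V$. Suppose that $\psi|_Z$ is smooth and $T:=\omega+\ddc\psi\ge0$ on a dense Zariski open subset $Z^\circ$ of $Z$ contained in $\Zr$. Let $d_T$ and $d_\omega$ be the length (pseudo)distances of $(Z^\circ,T)$ and $(\Zr,\omega)$. Then, for $x,y\in Z^\circ$,
$$d_T(x,y)\le C,\qquad\text{and}\qquad d_T(x,y)\le C\,\Omega_m(\delta)\quad\text{if }d_\omega(x,y)\le\delta\le\delta_0.$$
The constants $C,\delta_0>0$ depend on $\psi$ and $Z$ only through $A,n,V$. In particular, if $\pi:\mathcal X\to Y$ is any proper holomorphic map with fibers of dimension at most $n$, these estimates are uniform for such $n$-dimensional components $Z$ of the fibers over a compact subset of $Y$.
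\end{corollary}

Our last result concerns volume densities. Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$. For $p,A>0$, let $\mathcal H_{p,A}$ be the set of smooth functions $\varphi$ such that $\omega_\varphi:=\omega+\ddc\varphi>0$ and the density $f:=\omega_\varphi^n/\omega^n$ satisfies
\begin{equation}\label{eq-entropy}
\int_Xf\,\big(\log(f+3)\big)^n\big(\log\log(f+3)\big)^p\,\omega^n\le A.
\end{equation}

\begin{theorem}\label{th-MA}
If $p>2n-1$, there are $C,\delta_0>0$ such that, for every $\varphi\in\mathcal H_{p,A}$, the diameter of $(X,\omega_\varphi)$ is at most $C$ and
$$d_{\omega_\varphi}(x,y)\le C\,(\log|\log\delta|)^{-\frac{p-2n+1}{2n}}\qquad\text{if }d_\omega(x,y)\le\delta\le\delta_0.$$
For every $(X,\omega)$ and $A$ large enough, this rate is optimal, and the diameters are unbounded on $\mathcal H_{2n-1,A}$.
\end{theorem}

For K\"ahler metrics, the diameter bound was obtained for $p>2n$ in \cite[Theorem B]{GGZ}.\footnote{The arXiv version of that theorem states the rate $(\log|\log\delta|)^{-\gamma/2}$ for $\gamma<p-2n$. The modulus in \cite[Theorem 1.6]{GGZ} leads to $\gamma<(p-2n)/n$, and Example \ref{ex-MA} shows that the factor $1/n$ cannot be dropped in general.} The same threshold appears in \cite[Theorem 1.4]{Liu} and, refined by further iterated logarithms, in \cite{ZZ}. The last two papers, like \cite{GPSS,GT}, allow the K\"ahler class to degenerate. We do not treat that situation.

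The proof of Theorem \ref{th-main} goes as follows. As in \cite{GGZ,Vu}, and earlier in \cite{GPSS} for the Riemannian Green function, we pair $du$ with the differential of a Green function and apply a weighted Cauchy-Schwarz inequality. We build the weight from the level sets of $M$, and the equality case then gives Theorem \ref{th-sharp}. On a singular set the function $\log|z-x|$ provides only a mean value inequality, of the kind used by Michael and Simon \cite{MS}. Applied to a truncation of $|u-u(x)|$, it shows that $u$ stays close to $u(x)$ on a set of definite volume. A packing argument finishes the proof. No Poincar\'e inequality is used; as noted in \cite{GSS}, its scale-invariant form can fail on singular spaces.

\section{Proof of main results}

We begin with two lemmas in one real variable. The symbols $\lesssim$ and $\gtrsim$ hide positive constants with the dependence allowed in the statement being proved.

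\begin{lemma}\label{le-M}
(i) The function $M$ is continuous, decreases strictly to $0$, and satisfies $M(\tau)\le e^aM(\tau+a)$ for $\tau,a\ge0$. In particular $t-t^*\ge\log2$, and $t^*\to\infty$ as $\delta\to0$.

(ii) If $m(e^{-s})$ is convex for large $s$, then $M(s)=m(e^{-s})$ for large $s$.

(iii) If \eqref{eq-cond} holds, then $\Omega_m(\delta)$ is finite and tends to $0$ with $\delta$. Otherwise $\Omega_m\equiv\infty$.
\end{lemma}

\begin{proof}
Put $G(s):=m(e^{-s})$. Being the convex envelope of a continuous nonnegative function, $M$ is continuous, $M(0)=G(0)$, and $M$ is affine on each component of $\{M<G\}$. For $\tau>0$ the function $s\mapsto G(2\tau)(1-\frac{s}{2\tau})$ is an affine minorant of $G$, so
\begin{equation}\label{eq-MG}
\tfrac12G(2\tau)\le M(\tau)\le G(\tau).
\end{equation}
Thus $M$ is positive, convex and tends to $0$, hence is strictly decreasing.

If $\tau>0$ and $M(\tau)=G(\tau)$, the concavity of $m$ gives $M(\tau-a)\le G(\tau-a)\le e^aM(\tau)$ for $0\le a\le\tau$. So the left derivative satisfies $|M'_-(\tau)|\le M(\tau)$. If $M(\tau)<G(\tau)$, let $\tau'$ be the right endpoint of the component of $\{M<G\}$ containing $\tau$. It is finite because $M$ cannot be affine on a half-line, and $|M'_-(\tau)|=|M'_-(\tau')|\le M(\tau')\le M(\tau)$. Integrating the inequality $|M'_-|\le M$ gives (i).

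Suppose that $G$ is convex on $[s_1,\infty)$, and let $\tau>2s_1$. A supporting line of $G|_{[s_1,\infty)}$ at $\tau$ has slope in $[-2G(\tau/2)/\tau,0]$. It is therefore at most $3G(\tau/2)$ on $[0,s_1]$. For large $\tau$ this is less than $G(s_1)$, so the line is a minorant of $G$ on $[0,\infty)$. This proves (ii).

The substitution $r=\exp(-e^{s^2})$ turns \eqref{eq-cond} into $\int_0^\infty G(e^{s^2})^{1/2}ds<\infty$. By \eqref{eq-MG}, this is equivalent to $\int_0^\infty M(e^{cs^2})^{1/2}ds<\infty$ for one, or every, $c>0$. For $t\ge1$ we have, by (i),
$$\max\{t,e^{s^2/2}\}\le t^*+(t-t^*)e^{s^2}\le te^{s^2}.$$
Assertion (iii) follows by comparison and dominated convergence.
\end{proof}

We now discretize \eqref{eq-Omega}. For $k\ge-1$ define $b_k$, $t_k$ and $\ell_k$ by
$$M(t_k)=b_k:=2^{-k}M(t),\qquad \ell_k:=t_{k+1}-t_k.$$
Thus $t_{-1}=t^*$, $t_0=t$ and $t_k\to\infty$. The convexity of $M$ gives $\ell_k\ge\ell_{k-1}/2$. For $k\ge0$ put
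$$L_k:=\int_{t_k}^{t_{k+1}}\frac{ds}{s-t_{k-1}}=\log\Big(1+\frac{\ell_k}{\ell_{k-1}}\Big)\ge\log\frac32,\qquad S:=\sum_{k\ge0}\sqrt{b_kL_k}.$$

\begin{lemma}\label{le-S}
We have $S\asymp\Omega_m(\delta)$ with absolute constants, infinite values being allowed.
\end{lemma}

\begin{proof}
For $k\ge0$ define $s_k\ge0$ by $t_k=t_{-1}+\ell_{-1}e^{s_k^2}$, so that $s_0=0$. On $[s_k,s_{k+1}]$ the integrand of \eqref{eq-Omega} lies between $\sqrt{b_k/2}$ and $\sqrt{b_k}$. Since $\sqrt{b_k}=(1-2^{-1/2})\sum_{j\ge k}\sqrt{b_j}$, we get
$$\Omega_m(\delta)\asymp\sum_{k\ge0}\sqrt{b_k}\,(s_{k+1}-s_k)=(1-2^{-1/2})\sum_{k\ge0}\sqrt{b_k}\,s_{k+1}.$$
Now $s_{k+1}^2-s_k^2=\log\big(1+\ell_k/(t_k-t_{-1})\big)\le L_k$. Hence $s_{k+1}-s_k\le\sqrt{L_k}$ and $\Omega_m(\delta)\lesssim S$. Conversely, $\ell_{k-1}\ge2^{-k}\ell_{-1}$ gives $e^{L_k}\le2^ke^{s_{k+1}^2}$, so $\sqrt{L_k}\le s_{k+1}+\sqrt k$. Finally $\sum_k\sqrt{kb_k}\lesssim\sqrt{b_0}\,s_1$, because $s_1^2=L_0\ge\log\frac32$.
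\end{proof}

We will use two standard facts about a nowhere dense analytic subset $E$ of a complex manifold $Y$. A bounded psh function on $Y\setminus E$ extends to a psh function on $Y$. If $f\in W^{1,2}_{loc}(Y\setminus E)$, and $f$ and $df$ are locally square integrable on $Y$, then $f\in W^{1,2}_{loc}(Y)$. The latter holds because, in a chart, almost every real line parallel to a coordinate axis misses $E$.

Let $\sigma:\widetilde Z\to Z$ be a resolution of singularities, that is, a proper modification with $\widetilde Z$ smooth which is an isomorphism over $\Zr$ (Hironaka; see \cite{BM}). We view $\Zr$ as an open subset of $\widetilde Z$. The resolution serves only to justify Stokes' formula, and no constant depends on it.

Fix $x\in U$ and $r_0\in(0,1]$ with $\overline B(x,r_0)\subset U$. Put
$$g:=\log|z-x|,\quad\alpha:=\ddc g\ge0,\quad\eta:=\dc g\wedge\alpha^{n-1},\quad\nu(r):=r^{-2n}\vol(Z\cap B(x,r)),$$
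and $Z_r:=\sigma^{-1}(B(x,r)\setminus\{x\})$. From $\beta=e^{2g}(\alpha+2\,dg\wedge\dc g)$ we obtain
\begin{equation}\label{eq-eta}
|z-x|^{2n}\eta=\tfrac12\,\dc|z-x|^2\wedge\beta^{n-1},\qquad d\big(|z-x|^{2n}\eta\big)=\beta^n,\qquad d\eta=\alpha^n\quad(z\ne x).
\end{equation}
By Stokes' formula on $\widetilde Z$, for almost every $r$ the number $\nu(r)$ is the integral of $\eta$ over $\{|z-x|=r\}$. Stokes' and Fubini's theorems then give Lelong's classical formulas (see \cite[Chapter III]{Demailly})
\begin{equation}\label{eq-Lelong}
\int_{Z_r\setminus Z_\epsilon}\alpha^n=\nu(r)-\nu(\epsilon),\qquad\int_{Z_r}\chi(-g)\,dg\wedge\eta=\int_{|\log r|}^\infty\chi(s)\,\nu(e^{-s})\,ds
\end{equation}
for $0<\epsilon<r\le r_0$ and Borel $\chi\ge0$. In particular $\nu$ is nondecreasing, so $\nu\le\nu_0:=Vr_0^{-2n}$ on $(0,r_0]$. If $x\in\Zr$, then $\nu(r)\to1$ as $r\to0$.

\begin{lemma}\label{le-Jensen}
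Let $u\in\mathcal A_m(Z)$, and let $\mu$ be the image under $-g$ of the positive measure $du\wedge\dc u\wedge\alpha^{n-1}$ on $\Zr\cap Z_{r_0}$. Then
$$H(\tau):=\int(s-\tau)_+\,d\mu(s)\le10\,\nu_0\,r_0^{-1}M(\tau)\qquad\text{for }\tau\ge\tau_0:=|\log r_0|.$$
\end{lemma}

\begin{proof}
Put $r:=e^{-\tau}$. Each component of $\sigma^{-1}(B(x,r))$ meets $\Zr$ in a connected set, on which $\psi$ oscillates by at most $m(2r)\le2m(r)$. Subtracting a constant on each component and extending, we get a psh function $\psi_r$ on $\sigma^{-1}(B(x,r))$ with $0\le\psi_r\le2m(r)$ and $\ddc\psi_r=\ddc\psi$ on $\Zr$. Let $\chi\ge0$ be smooth with compact support in $(\tau,\infty)$. By \eqref{eq-Lelong},
\begin{align*}
\int\chi\,d\mu&\le\int_{Z_r}\chi(-g)\,\ddc\psi_r\wedge\alpha^{n-1}=\int_{Z_r}\psi_r\big(\chi''(-g)\,dg\wedge\eta-\chi'(-g)\,\alpha^n\big)\\
&\le2m(r)\,\nu_0\big(\|\chi''\|_{L^1}+\|\chi'\|_{L^\infty}\big).
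\end{align*}
Take for $\chi$ the tent function $(R-|s-\tau-R|)_+$, shifted slightly to the right and mollified. The last bracket is then at most $5$. The tent functions increase to $(s-\tau)_+$ as $R\to\infty$, so Fatou's lemma gives $H(\tau)\le10\nu_0\,m(e^{-\tau})$.

It follows that $s\mapsto H(s+\tau_0)/(10\nu_0)$ is a convex minorant of $m(e^{-s})$ on $[0,\infty)$. Hence $H(\tau)\le10\nu_0M(\tau-\tau_0)$, and Lemma \ref{le-M}(i) concludes the proof.
\end{proof}

The following lower bound on volume is the main step.

\begin{proposition}\label{pro-volume}
Assume \eqref{eq-cond}. Let $x\in\Zr$ be a Lebesgue point of $u\in\mathcal A_m(Z)$ with $\overline B(x,r_0)\subset U$. Let $\delta$ be so small that $t^*\ge|\log r_0|$, and put $\Lambda:=44\,\nu_0r_0^{-1}S$. Then the set
$$E_x:=\{z\in\Zr\cap B(x,\delta):|u(z)-u(x)|<\Lambda\}$$
satisfies $\vol(E_x)\ge\frac34\delta^{2n}$.
\end{proposition}

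\begin{proof}
Let $f:=(\Lambda-|u-u(x)|)_+$. This function is bounded, and $df\wedge\dc f\le du\wedge\dc u\le\ddc\psi_{r_0}$ on $\Zr\cap B(x,r_0)$, with $\psi_{r_0}$ as in the previous proof. So $f\in W^{1,2}_{loc}(\sigma^{-1}(B(x,r_0)))$. For $0<\epsilon<\delta$ consider
$$\theta:=\Big(\min\{1,|z-x|/\epsilon\}^{2n}-\min\{1,|z-x|/\delta\}^{2n}\Big)\,\eta.$$
The factor in front of $\eta$ lies in $[0,1]$. By \eqref{eq-eta}, $\theta$ is a Lipschitz form with compact support in $\sigma^{-1}(B(x,r_0))$, and
$$d\theta=\epsilon^{-2n}\mathbf 1_{Z_\epsilon}\beta^n-\delta^{-2n}\mathbf 1_{Z_\delta}\beta^n+\mathbf 1_{Z_\delta\setminus Z_\epsilon}\alpha^n.$$
We use $\int f\,d\theta=-\int df\wedge\theta$ and $f\alpha^n\ge0$, and let $\epsilon\to0$. Since $x$ is a regular point of $Z$ and a Lebesgue point of $u$, we find
\begin{equation}\label{eq-mean}
\Lambda\le\Lambda\,\delta^{-2n}\vol(E_x)+\int_{Z_\delta}|df\wedge\eta|.
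\end{equation}

Define a weight $P$ on $[t,\infty)$ by
$$P(s):=(s-t_{k-1})\sqrt{L_k/b_k}\qquad\text{for }t_k\le s<t_{k+1},\ k\ge0.$$
Then $\int_t^\infty ds/P=S$. Since $t_{k-1}\ge t^*\ge\tau_0$ and $M(t_{k-1})=2b_k$, Lemma \ref{le-Jensen} gives
$$\int_{[t,\infty)}P\,d\mu\le\sum_{k\ge0}\sqrt{L_k/b_k}\;H(t_{k-1})\le20\,\nu_0r_0^{-1}S.$$
The Cauchy-Schwarz inequality for the positive form $\alpha^{n-1}$ yields, almost everywhere,
$$2\,|df\wedge\eta|\le P(-g)\,du\wedge\dc u\wedge\alpha^{n-1}+P(-g)^{-1}dg\wedge\eta.$$
By \eqref{eq-Lelong}, the integral in \eqref{eq-mean} is therefore at most $\frac12(20\nu_0r_0^{-1}S+\nu_0S)\le\Lambda/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $r_0:=\min\{1,\dist(K,\partial U)/4\}$, and choose $\delta_0$ so that $t^*\ge|\log r_0|$ for $\delta\le\delta_0$. Then $\delta<r_0$, and Proposition \ref{pro-volume} applies at every Lebesgue point in $B(a,2\delta)$, for $a\in K$. By Lemma \ref{le-S} we have $\Lambda\lesssim\Omega_m(\delta)$.

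To prove continuity, take $K=\{a\}$ with $a\in\Zr$, and define $\epsilon_0>0$ by $(1+\epsilon_0)^{2n}=5/4$. For small $\delta$, the volume of $Z\cap B(a,(1+\epsilon_0)\delta)$ is less than $\frac32\delta^{2n}$. If $x,y\in B(a,\epsilon_0\delta)$ are Lebesgue points, the sets $E_x$ and $E_y$ must therefore meet, and $|u(x)-u(y)|\le2\Lambda$. As $\Lambda\to0$ with $\delta$, the restriction of $u$ to its Lebesgue points has a limit at every $a\in\Zr$. These limits define a continuous representative, for which every point is a Lebesgue point.

Now let $K$ be arbitrary and $a\in K$. Let $x_1,\dots,x_k\in\Zr\cap B(a,2\delta)$ satisfy $|u(x_i)-u(x_j)|\ge2\Lambda$ for $i\ne j$. The sets $E_{x_i}$ are disjoint and lie in $B(a,3\delta)$. The monotonicity of the volume ratio centered at $a$ gives
$$\tfrac34\,k\,\delta^{2n}\le\vol(Z\cap B(a,3\delta))\le(\delta/r_0)^{2n}\vol(Z\cap B(a,3r_0))\le\nu_0\,\delta^{2n}.$$
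Taking $k$ maximal, we see that $u(\Zr\cap B(a,2\delta))$ is covered by at most $4\nu_0/3$ intervals of length $4\Lambda$. This is the second assertion.

If $x\in K$ and $\rho_Z(x,y)\le\delta$, some path in $\Zr\cap B(x,2\delta)$ joins $x$ to $y$. Along it $u$ takes every value between $u(x)$ and $u(y)$. The first assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
Fix a small $\delta\le1/2$ and let $I:=\{0\}\cup\{k\ge1:\ell_k\ge\ell_{k-1}\}$. For $k\notin I$ we have $L_k\le\log2$, so these indices contribute at most a constant times $\sqrt{b_0L_0}$ to $S$. Thus $\sum_{k\in I}\sqrt{b_kL_k}\gtrsim S$. In case (i), replace $I$ by a finite subset with the same property.

For $k\in I$ choose a smooth function $h_k$ with compact support in $(t_k,t_{k+1})$ such that
$$0\le h_k(s)\le\frac{\sqrt{b_k/L_k}}{s-t_{k-1}},\qquad\int h_k\,ds\ge\tfrac12\sqrt{b_kL_k}.$$
Put $h:=\sum_{k\in I}h_k$ and $\Psi(\tau):=\int(s-\tau)_+h(s)^2ds$. Then $\int h\,ds\gtrsim S$. We claim that
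\begin{equation}\label{eq-Psi}
\Psi\le7M\quad\text{on }[0,\infty).
\end{equation}
We have $\int(s-t_{k-1})h_k^2\,ds\le b_k$, and hence $\int h_k^2\,ds\le q_k:=b_k/\ell_{k-1}$. Since $(s-\tau)_+\le(s-t_{k-1})+(t_{k-1}-\tau)_+$ on the support of $h_k$, we get
$$\Psi(\tau)\le\sum_{k\ge0:\ t_{k+1}>\tau}b_k+\int_\tau^\infty\Big(\sum_{k\in I:\ t_{k-1}>s}q_k\Big)ds.$$
The first sum is geometric and its terms are at most $2M(\tau)$, so it is at most $4M(\tau)$. The number $q_k$ is the absolute slope of the chord of $M$ over $[t_{k-1},t_k]$. So $(q_k)$ is nonincreasing, and $q_k\le|M'(s)|$ for almost every $s<t_{k-1}$. Moreover $q_{k+1}\le q_k/2$ for $k\in I\setminus\{0\}$. The inner sum is therefore at most $3|M'(s)|$, and \eqref{eq-Psi} follows. We also see that $\int h^2ds\le3q_0<\infty$.

Let $\phi(r):=\Psi(-\log r)$ for $0<r\le1$, and $\phi(0):=0$. This is a nondecreasing convex function of $\log r$ with $0\le\phi\le7m$. For $r\le1/2$ we have $r\phi'(r)\log2\le\phi(2r)\le14m(r)$, while $r\phi'(r)$ is constant for $r\ge1/2$. Hence $\phi'(r)\le21m(r)/r$ on $(0,1)$. It follows that
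$$\phi(r+\epsilon)-\phi(r)\le21\,m(\epsilon)\qquad(0\le r<r+\epsilon\le1).$$
Indeed, for $r\ge\epsilon$ we use that $m(r)/r$ is nonincreasing, and for $r<\epsilon$ that $\phi(r+\epsilon)\le7m(2\epsilon)$.

With $g:=\log|z|$, define
$$\psi(z):=\frac{\phi(|z|)}{21},\qquad u(z):=\frac1{\sqrt{21}}\int_0^{-g(z)}h(s)\,ds.$$
Then $\psi$ is psh on $\B$ with modulus $m$. Outside the origin,
$$21\,\ddc\psi=h(-g)^2\,dg\wedge\dc g+|\Psi'(-g)|\,\ddc g\ \ge\ 21\,du\wedge\dc u.$$
Since $\int h^2ds<\infty$, we have $u^2=O(|g|)$ and $du\in L^2(\B)$. So $u\in W^{1,2}(\B)$, the inequality $du\wedge\dc u\le\ddc\psi$ holds on all of $\B$, and $u\in\mathcal A_m(\B)\cap W^*(\B)$. Finally $u$ vanishes for $|z|\ge\delta$, and its limit at $0$ is $\gtrsim S\asymp\Omega_m(\delta)$. In case (i), both $u$ and $\psi$ are constant near $0$, hence smooth. In case (ii), the limit is infinite by Lemma \ref{le-M}(iii).
\end{proof}

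\begin{proof}[Proof of Corollary \ref{cor-table}]
By Lemma \ref{le-M}(ii), $M(s)=m(e^{-s})$ for large $s$. In the first line $t-t^*=\gamma^{-1}\log2$, so $\Omega_m(\delta)$ is a constant multiple of $\delta^{\gamma/2}$. In the other lines $t-t^*\asymp t$, so $\Omega_m(\delta)\asymp\int_0^\infty M(te^{s^2})^{1/2}ds$. This settles the second line. In the last two lines the integral equals
$$\int_0^\infty\frac{ds}{(\log t+s^2)^{(1+\gamma)/2}},\qquad\text{resp.}\qquad\int_0^\infty\frac{ds}{(\log t+s^2)^{1/2}\big(\log(\log t+s^2)\big)^{1+\gamma/2}}.$$
Splitting at $s=\sqrt{\log t}$ shows that these are $\asymp(\log t)^{-\gamma/2}$, resp.\ $\asymp(\log\log t)^{-\gamma/2}$. Both diverge if $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-family}]
After refining and rescaling the embeddings, we have finitely many open sets $\mathcal U_i\subset\mathcal X$, embedded as closed analytic subsets of bounded open sets $U_i\subset\C^{N_i}$, and compact sets $K_i\subset\mathcal U_i$ covering $K$. We can arrange that, on $\mathcal U_i$, we have $\omega\asymp\beta$, Euclidean lengths are at most $\omega$-lengths, and $\psi$ has modulus $\lesssim m$. In particular $\vol(Z\cap\mathcal U_i)\lesssim V$.

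Let $T':=T+\omega>0$. Fix $x_0\in Z^\circ$ and $k\ge1$, and put $u:=\min\{d_{T'}(x_0,\cdot),k\}$. This function is $1$-Lipschitz for $T'$. As in \cite[Lemma 2.1]{Vu}, it follows that
$$du\wedge\dc u\le T'\le\ddc(\psi+C|z|^2)\quad\text{on }Z^\circ\cap\mathcal U_i.$$
By the two extension facts recalled above, $\psi+C|z|^2$ is psh on $\Zr\cap\mathcal U_i$, the function $u$ is in $W^{1,2}_{loc}(\Zr)$, and $du\wedge\dc u\le\ddc(\psi+C|z|^2)$ on $\Zr\cap\mathcal U_i$. Since $r\lesssim m(r)$ on bounded intervals, a fixed positive multiple of $u$ belongs to $\mathcal A_m(Z\cap\mathcal U_i)$.

For small $\delta$, a path of $\omega$-length less than $2\delta$ which starts at $x\in K_i$ stays in $\mathcal U_i\cap B(x,2\delta)$. Theorem \ref{th-main} with $x_0=x$ and $k\to\infty$ thus gives $d_T(x,y)\le d_{T'}(x,y)\lesssim\Omega_m(\delta)$. Next, cover each $K_i$ by finitely many balls $B(a,2\delta_0)$ with $a\in K_i$. By Theorem \ref{th-main}, the measure of $u(Z^\circ)$ is bounded independently of $Z$, $x_0$ and $k$. As $Z^\circ$ is connected, $u(Z^\circ)$ is an interval containing $0$. This bounds the diameter.

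For the last assertion we recall why the volumes of the fibers are locally bounded. Let $a\in\mathcal X$. In generic linear coordinates of a local embedding, $a$ is isolated in its fiber under $(\pi,p_J)$, for each coordinate projection $p_J$ onto $\C^n$. These maps are then finite near $a$, so their fibers have bounded cardinality in a neighborhood of $a$. Since $\beta^n$ is a constant times the sum of the pull-backs by the $p_J$ of the volume form of $\C^n$, the fibers of $\pi$ have bounded volume in this neighborhood. We conclude by the properness of $\pi$.
\end{proof}

\section{Proof of the Monge-Amp\`ere estimate}

Theorem \ref{th-MA} will follow from the results above and the next estimate. In the K\"ahler case it was known for $p>n$, with the smaller exponent $(p-n)/n$; see \cite{Kol}, \cite[Theorem 1.6]{GGZ} and \cite{Liu}. The gain comes from treating the level sets of $f$ separately and summing their contributions by H\"older's inequality.

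\begin{proposition}\label{pro-potential}
Let $p>n-1$ and $\kappa:=(p-n+1)/n$. There are $C,\delta_0>0$ such that every $\varphi\in\mathcal H_{p,A}$ has oscillation at most $C$, and
$$|\varphi(x)-\varphi(y)|\le C(\log|\log\delta|)^{-\kappa}\qquad\text{if }d_\omega(x,y)\le\delta\le\delta_0.$$
\end{proposition}

We recall the facts from pluripotential theory that we need. For a bounded Borel function $F\ge0$ on the unit ball $\B\subset\C^n$, there is a unique psh function $v_F\in\mathcal C^0(\overline\B)$ which vanishes on $\partial\B$ and satisfies $(\ddc v_F)^n=F\beta^n$. There are dimensional constants $c_n,C_n>0$ such that
\begin{equation}\label{eq-known}
\|v_F\|_{L^\infty}\le C_n\|F\|_{L^2}^{1/n},\qquad\text{and}\qquad\int_\B e^{-c_nv_F}\beta^n\le C_n\quad\text{if }\|F\|_{L^1}\le1.
\end{equation}
See \cite{CP,Kol} for the existence and the first bound, and \cite{ACKPZ} for the second bound. The Monge-Amp\`ere operator is superadditive on bounded psh functions. We also use the comparison principle \cite{BT}: if $w_1,w_2$ are psh on a bounded open set $D$, continuous on $\overline D$, and $(\ddc w_1)^n\ge(\ddc w_2)^n$, then $w_1-w_2\le\max_{\partial D}(w_1-w_2)$.

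\begin{lemma}\label{le-log}
If $0\le F\le e^\tau$ with $\tau\ge1$, then $\|v_F\|_{L^\infty}\lesssim\tau\|F\|_{L^1}^{1/n}+e^{-\tau}$.
\end{lemma}

\begin{proof}
Let $s:=(2n+2)c_n^{-1}\tau\|F\|_{L^1}^{1/n}$ and $D:=\{v_F<-s\}$. By homogeneity and the second bound in \eqref{eq-known}, $\vol(D)\lesssim e^{-(2n+2)\tau}$. The comparison principle gives $v_F+s\ge v_{F\mathbf 1_D}$ on $D$. By the first bound, $\|v_{F\mathbf 1_D}\|_{L^\infty}\lesssim(e^{2\tau}\vol(D))^{1/(2n)}\lesssim e^{-\tau}$.
\end{proof}

Every point of $X$ is the center of a chart $\{|z|<3\}$ in which $\omega\asymp\beta$ and the coefficients of $\omega$ are bounded in $\mathcal C^1$, with uniform constants. We only use such charts. Fix $c>0$ such that $\ddc(c|z|^2)\le\omega/2$ in all of them.

\begin{lemma}\label{le-stab}
Let $p>n-1$ and $\varphi\in\mathcal H_{p,A}$. In a chart, let $w\in\mathcal C^0(\overline\B)$ satisfy $\omega+\ddc w\ge0$ on $\B$ and $w\le\varphi$ on $\partial\B$. Suppose that $E:=\{w>\varphi\}$ has volume at most $\exp(-2^{j+1})$ for an integer $j\ge1$. Then $w\le\varphi+C_*j^{-\kappa}$, where $C_*$ depends only on $X,\omega,p,A$.
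\end{lemma}

\begin{proof}
Put $f_j:=\exp(2^j)\mathbf 1_E$. For $k>j$, let $f_k$ equal $f$ on $\{2^{k-1}<\log f\le2^k\}$ and $0$ elsewhere. Then $f\mathbf 1_E\le\sum_{k\ge j}f_k$, and the sum is finite because $f$ is bounded. We have $\|f_j\|_{L^1}\le\exp(-2^j)$, and \eqref{eq-entropy} gives $\sum_{k>j}2^{nk}k^p\|f_k\|_{L^1}\lesssim1$. For $n\ge2$, H\"older's inequality yields
$$\sum_{k>j}2^k\|f_k\|_{L^1}^{1/n}\lesssim\Big(\sum_{k>j}k^{-p/(n-1)}\Big)^{(n-1)/n}\lesssim j^{-\kappa}.$$
For $n=1$ the bound by $j^{-\kappa}=j^{-p}$ is immediate. Let $v:=C\sum_{k\ge j}v_{f_k}$, with a uniform $C$ so large that $(\ddc v)^n\ge2\omega_\varphi^n$ on $E$. Lemma \ref{le-log} with $\tau=2^k$ shows that $-C_*j^{-\kappa}\le v\le0$.

It remains to show that $w+v\le\varphi$. Otherwise $w+v-\varphi$ has a positive maximum at a point $x_1$, which lies in the open set $E\subset\B$. Let $q$ be a real quadratic polynomial such that $\ddc q$ is the constant form $\omega(x_1)$, and put
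$$w_1:=w+v+q+\epsilon|z-x_1|^2,\qquad w_2:=\varphi+q+2\epsilon|z-x_1|^2.$$
Choose first $\epsilon>0$, and then a ball $D\Subset E$ centered at $x_1$, so small that $\ddc(q+\epsilon|z-x_1|^2)\ge\omega$ and $(\ddc w_2)^n\le2\omega_\varphi^n$ on $D$. There $w_1-v$ and $w_2$ are psh, and $(\ddc w_1)^n\ge(\ddc v)^n\ge(\ddc w_2)^n$. But $w_1-w_2$ has a strict maximum at $x_1$. This contradicts the comparison principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-potential}]
We localize at an extremal point, following B{\l}ocki \cite{Blocki}. Normalize $\sup\varphi=0$. Then $\|\varphi\|_{L^1}\lesssim1$ by the compactness of normalized $\omega$-psh functions. Let $-Q:=\min\varphi$. In a chart centered at a minimum point, take $w:=-Q+c(1-|z|^2)$. Then $w\le\varphi$ on $\partial\B$, $w(0)-\varphi(0)=c$, and $\vol\{w>\varphi\}\lesssim1/(Q-c)$ if $Q>c$. Fix $j$ with $C_*j^{-\kappa}<c$. By Lemma \ref{le-stab}, $\vol\{w>\varphi\}>\exp(-2^{j+1})$. This bounds $Q$.

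From now on normalize $\min\varphi=0$, and let $\delta$ be small. Put $\Phi(x):=\max\{\varphi(y):d_\omega(x,y)\le\delta\}$. In a chart, let $\hat\varphi(z)$ be the mean of $\varphi$ over $B(z,\delta)$. We claim that on $\overline\B$,
\begin{equation}\label{eq-reg}
\ddc\hat\varphi\ge-(1+C\delta)\,\omega,\qquad\|\hat\varphi-\varphi\|_{L^1(\B)}\le C\delta,\qquad|\Phi-\hat\varphi|\le\epsilon:=\frac C{|\log\delta|}.
\end{equation}
The first bound follows by averaging. For the others, let $\phi:=\varphi+C|z|^2$, which is psh and uniformly bounded, and define $\hat\phi$ in the same way. Then $\hat\phi\ge\phi$, and $\int_\B(\hat\phi-\phi)\beta^n\lesssim\delta$ by Fubini's theorem. This gives the second bound.

For the third bound (compare \cite{BK,Zeriahi}), note that $\phi_r(z):=\max_{\overline B(z,r)}\phi$ is a bounded nondecreasing convex function of $\log r$ for $r\le1$. Hence $|\phi_r-\phi_\delta|\lesssim1/|\log\delta|$ whenever $r\asymp\delta$. Choose $\zeta\in\overline B(z,\delta)$ with $\phi(\zeta)=\phi_\delta(z)$. The function $\phi_{3\delta}(z)-\phi$ is nonnegative and superharmonic on $B(\zeta,2\delta)\supset B(z,\delta)$. The mean value inequality at $\zeta$ gives
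$$0\le\phi_{3\delta}(z)-\hat\phi(z)\le4^n\big(\phi_{3\delta}(z)-\phi_\delta(z)\big)\lesssim1/|\log\delta|.$$
An $\omega$-ball of radius $\delta$ lies between two concentric Euclidean balls of radii $\asymp\delta$, so \eqref{eq-reg} follows.

Let $j$ be the largest integer with $2^{j+1}\le\frac12|\log\delta|$; thus $j\asymp\log|\log\delta|$. Define $\lambda$ by $c\lambda=(C_*+1)j^{-\kappa}$, so that $\lambda<1$ for small $\delta$. Let $Q'$ be the maximum on $X$ of $(1-\lambda)\Phi-\varphi$. In a chart centered at a point where it is attained, put
$$w:=(1-\lambda)\hat\varphi-Q'-\epsilon+c\lambda(1-|z|^2).$$
By \eqref{eq-reg}, for small $\delta$ we have
$$\omega+\ddc w\ge(\lambda/2-C\delta)\,\omega\ge0,\qquad w\le\varphi\ \text{ on }\partial\B,\qquad w(0)-\varphi(0)\ge c\lambda-2\epsilon>C_*j^{-\kappa}.$$
Suppose that $Q'\ge2c\lambda$. Then $w\le\hat\varphi-c\lambda$, so
$$\vol\{w>\varphi\}\le C\delta/(c\lambda)\le\delta^{1/2}\le\exp(-2^{j+1}).$$
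This contradicts Lemma \ref{le-stab}. Hence $Q'<2c\lambda$, and $\Phi-\varphi\le(2c+\max\varphi)\lambda\lesssim j^{-\kappa}$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-MA}]
If $p>2n-1$, then $\kappa=1+\gamma$ with $\gamma:=(p-2n+1)/n>0$. By Proposition \ref{pro-potential}, we can apply Corollary \ref{cor-family} with $\mathcal X=K=Z=X$, $\psi=\varphi$, and the modulus in the third line of Corollary \ref{cor-table}. This gives both estimates. Their optimality is shown in the example below.
\end{proof}

Radial metrics were already used in \cite{GGZ} to test the threshold. The following smooth ones match our estimates.

\begin{example}\label{ex-MA}
Let $\bar a:[0,\infty)\to[0,1]$ be nonincreasing and let $J$ be large. Let $a$ be smooth with compact support in $(J,\infty)$ and $0\le a\le\bar a$. Put
$$h(s):=\frac{a(\log s)}s,\qquad\Psi(\tau):=\int(s-\tau)_+h(s)^2ds,\qquad\varphi(z):=\chi(z)\big(\Psi(-\log|z|)-\Psi(0)\big).$$
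Here $z$ is a fixed chart of $X$, and $\chi$ is a fixed cut-off function supported in $\B$ and equal to $1$ on $\{|z|\le1/2\}$. The function $\varphi$ is constant near $0$, so it is smooth on $X$, and it is psh on $\{|z|<1/2\}$. For $|z|\ge\delta_J:=\exp(-e^J)$ it equals $|\Psi'(0)|\,\chi\log|z|$, and $|\Psi'(0)|\le e^{-J}$. So, for $J$ larger than a fixed constant, $\omega_\varphi>0$ on $X$ and $f\lesssim1$ outside $\{|z|\le1/e\}$.

At a point where $\tau:=-\log|z|\ge1$, the eigenvalues of $\ddc\varphi$ with respect to $\beta$ are $\frac12e^{2\tau}h(\tau)^2$, once, and $e^{2\tau}|\Psi'(\tau)|$, with multiplicity $n-1$. Since $|\Psi'(\tau)|\le\bar a(\log\tau)^2/\tau$, we get
$$f\lesssim e^{(2n-2)\tau}+e^{2n\tau}\,\bar a(\log\tau)^{2n}\,\tau^{-n-1},\qquad\log(f+3)\lesssim\tau.$$
Consequently the integral in \eqref{eq-entropy} is
\begin{equation}\label{eq-exentropy}
\lesssim1+\int_0^\infty\bar a(s)^{2n}(1+s)^p\,ds.
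\end{equation}
On the other hand, $\omega_\varphi\ge h(\tau)^2\,d\tau\wedge\dc\tau$ on $\{0<|z|\le\delta_J\}$. So the $\omega_\varphi$-distance from $0$ to the sphere $\{|z|=\delta_J\}$ is $\gtrsim\int h\,ds=\int a\,ds$.

For $p=2n-1$, take $\bar a(s):=\big((s+3)\log(s+3)\big)^{-1}$. Then \eqref{eq-exentropy} is finite, while $\int a\,ds$ can be made arbitrarily large. Thus the diameters are unbounded on $\mathcal H_{2n-1,A}$ for large $A$.

For $p>2n-1$, take $\bar a:=J^{-(p+1)/(2n)}\mathbf 1_{[0,2J]}$. Then \eqref{eq-exentropy} is bounded independently of $J$, and $a$ can be chosen with
$$\int a\,ds\ge\tfrac12\,J^{1-\frac{p+1}{2n}}=\tfrac12\,(\log|\log\delta_J|)^{-\frac{p-2n+1}{2n}}.$$
So the rate in Theorem \ref{th-MA} is attained, up to a constant, at every small scale.
\end{example}

\end{document}
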